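\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\title[Global minimality of the ball]{Global Minimality of the Ball in Isoperimetric Inequalities Between Two Fractional Perimeters in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

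\begin{abstract}
Let $0<s<t<1$ with $s+t\le1$. We prove that, in every sufficiently large dimension $n$, balls are the only minimizers of
\[
\F(E):=\frac{P_t(E)^{\frac1{n-t}}}{P_s(E)^{\frac1{n-s}}}
\]
among all measurable sets of finite positive measure, and that $\F(E)-\F(B)$ controls the square of the Fraenkel asymmetry. In this range, this confirms the two conjectures stated by Alberti, Cozzi, Massaccesi and Mirmina, who treated nearly spherical sets. Both facts follow from a stronger one: at fixed volume, the ball is the only minimizer of $P_t/P_s$ (Theorem~\ref{thm:ratio}).
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The fractional perimeter of order $\alpha\in(0,1)$ of a measurable set $E\subset\R^n$ is
\[
P_\alpha(E):=\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{n+\alpha}}.
\]
This notion goes back to \cite{Vis,CRS}. It is homogeneous of degree $n-\alpha$ under dilations and, suitably normalized, it tends to the volume as $\alpha\to0$ and to the classical perimeter as $\alpha\to1$ (see \cite{MS,Dav}). Balls minimize $P_\alpha$ at fixed volume \cite{AL,FS}. Moreover, by \cite[Theorem 1.1]{FFMMM}, for $n\ge2$ there is $c_{n,\alpha}>0$ such that
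\begin{equation}\label{eq:quantiso}
P_\alpha(E)\ge P_\alpha(B)\bigl(1+c_{n,\alpha}A(E)^2\bigr)\qquad\text{whenever }|E|=|B|.
\end{equation}
Here $B$ is the unit ball, and the Fraenkel asymmetry $A(E)$ is the infimum of $|E\triangle B'|/|E|$ over all balls $B'$ with $|B'|=|E|$.

This paper concerns the problem in which the volume is replaced by a second fractional perimeter. Fix $0<s<t<1$, and call $E$ \emph{admissible} if $0<|E|<\infty$ and $P_t(E)<\infty$. One asks for the admissible sets minimizing the scale-invariant ratio
\[
\F(E):=\frac{P_t(E)^{\frac1{n-t}}}{P_s(E)^{\frac1{n-s}}}.
\]
Rearrangement is of no direct use, because it lowers numerator and denominator together. Di Castro, Novaga, Ruffini and Valdinoci \cite{DNRV} proved that minimizers exist, and it is conjectured that they are balls \cite{DNRV,ACMM,FI}. Alberti, Cozzi, Massaccesi and Mirmina \cite{ACMM} proved this among small $C^1$ perturbations of a ball, and also conjectured that $\F(E)-\F(B)$ always controls $A(E)^2$. In the endpoint case $t=1$, where $P_t$ is the classical perimeter, the minimality of the ball was recently proved for $n=2$ in \cite{FI,LYYYZ} and for $n=3$ in \cite{FLZ}, by arguments tied to those dimensions. We know of no published proof of global minimality for $t<1$ and $n\ge2$.

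We prove both conjectures in high dimension, for a region of orders that contains half of the triangle $\{0<s<t<1\}$. The region is described by the function
\[
\gamma(\alpha):=\alpha\,\frac{\Gamma(1-\frac\alpha2)}{\Gamma(\frac{1-\alpha}2)}
=\frac{\alpha(1-\alpha)}2\,\frac{\Gamma(1-\frac\alpha2)}{\Gamma(\frac32-\frac\alpha2)}.
\]
The last quotient is strictly increasing in $\alpha$, by the log-convexity of $\Gamma$, and $t(1-t)-s(1-s)=(t-s)(1-s-t)$. Hence
\[
s<t\ \text{ and }\ s+t\le1\quad\Longrightarrow\quad\gamma(s)<\gamma(t).
\]

\begin{theorem}\label{thm:main}
Let $0<s<t<1$ satisfy $\gamma(s)<\gamma(t)$, as is the case if $s+t\le1$. There exists $n_0=n_0(s,t)$ such that, for $n\ge n_0$, every admissible set $E\subset\R^n$ satisfies
\[
\F(E)\ge\F(B),
\]
with equality if and only if $E$ is a ball, up to a null set.
\end{theorem}

We deduce Theorem~\ref{thm:main} from the following stronger inequality.

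\begin{theorem}\label{thm:ratio}
Let $s,t,n$ be as in Theorem~\ref{thm:main}. If $E\subset\R^n$ is admissible and $B_E$ is a ball with $|B_E|=|E|$, then
\[
\frac{P_t(E)}{P_s(E)}\ge\frac{P_t(B_E)}{P_s(B_E)},
\]
with equality if and only if $E$ is a ball, up to a null set.
\end{theorem}

The additional strength of Theorem~\ref{thm:ratio} yields the quantitative inequality conjectured in \cite{ACMM}, with the optimal exponent $2$.

\begin{corollary}\label{cor:quant}
Let $s,t,n$ be as in Theorem~\ref{thm:main}. There exists $c=c(n,s,t)>0$ such that every admissible set satisfies
\[
\F(E)\ge\F(B)+c\,A(E)^2.
\]
\end{corollary}

We also obtain the best constant in an embedding between two fractional Sobolev spaces.

\begin{corollary}\label{cor:sob}
Let $s,t,n$ be as in Theorem~\ref{thm:main} and let $q:=\frac{n-s}{n-t}$. For every $u\in L^1(\R^n)$,
\[
\left(\iint\frac{|u(x)-u(y)|^q}{|x-y|^{n+s}}\,dx\,dy\right)^{1/q}
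\le\frac{(2P_s(B))^{1/q}}{2P_t(B)}\iint\frac{|u(x)-u(y)|}{|x-y|^{n+t}}\,dx\,dy,
\]
and equality holds for characteristic functions of balls.
\end{corollary}

\subsection*{Remarks and open problems}

\begin{remark}
We do not prove the full conjecture. Our argument leaves out the dimensions $n<n_0$ and the pairs with $\gamma(s)\ge\gamma(t)$, such as those with $s$ close to $1$. We have not computed $n_0$, and the value given by the proof is not bounded as $t-s\to0$.
\end{remark}

\begin{remark}
The condition $\gamma(s)<\gamma(t)$ is used only in Section~\ref{sec:sym}. For the remaining pairs, in high dimension, the two conjectures would therefore follow from the radial symmetry of the minimizers of $P_t/P_s$ at fixed volume.
\end{remark}

\begin{remark}
It is shown in \cite{DNRV} that balls minimize $P_t-\mu P_s$, with $\mu>0$, among sets of a given small volume. In the range of Theorem~\ref{thm:ratio} this holds for every volume at which the energy of the ball is nonnegative. Indeed,
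\[
P_t(E)-\mu P_s(E)\ge\Bigl(1-\mu\frac{P_s(B_E)}{P_t(B_E)}\Bigr)P_t(E)\ge P_t(B_E)-\mu P_s(B_E).
\]
\end{remark}

\medskip\noindent\textbf{Sketch of the proof.}
As in \cite{ACMM}, the main tool is the second variation, but we compute it at an unknown minimizer $E$ instead of at the ball. We deform $E$ along the $n$ vector fields $|x|^2e_j-x_jx$, which act conformally on each sphere centered at the origin, and add up the results. The idea of summing second variations over the conformal fields of a sphere is due to Lawson and Simons \cite{LS} (see also \cite{Xin}). In our setting the sum is an explicit negative multiple of a Sobolev norm of the angular derivatives of $\chi_E$ (Proposition~\ref{prop:trace}). Minimality then forces these derivatives either to vanish or to have an average frequency of at most about $\theta_0n/2$, where
\[
\theta_0:=\bigl(\gamma(s)/\gamma(t)\bigr)^{\frac1{t-s}}<1.
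\]
On the other hand, a function supported in a set of measure at most $|B|$ has almost no frequencies below $n/2$. The angular derivatives are only distributions, so this can be applied to them only after a mollification. We thus need to bound the measure of a neighborhood of $\partial E$, with constants that are polynomial in $n$ (Proposition~\ref{prop:thick}). We get this bound by following the dependence on $n$ in the monotonicity formula of Caffarelli, Roquejoffre and Savin \cite{CRS}. It follows that $E$ is radial. Finally, if a radial minimizer were not a ball, then it or its complement would split into two separated pieces. Minimality forces these pieces to attract each other, and attracting pieces are unstable under relative translations.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prel} fixes the notation and proves that minimizers exist. Section~\ref{sec:var} contains the variation formulas, Section~\ref{sec:thick} the estimate on the neighborhoods of the boundary, and Section~\ref{sec:sym} the radial symmetry. The theorems and corollaries are proved in Section~\ref{sec:proofs}.

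\section{Preliminaries}\label{sec:prel}

From now on $0<s<t<1$ are fixed and $n\ge4$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $s$ and $t$, \emph{and not on $n$}. The expression ``$n$ large'' means that $n$ exceeds such a constant, and $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$ at a rate depending only on $s$ and $t$.

We write $\omega_n:=|B|$ and $K_\alpha(z):=|z|^{-n-\alpha}$, and we identify sets that differ by a null set. By $\partial E$ we mean the closed set of points $x$ such that $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$. The function $\chi_E$ is a.e.\ constant on each connected component of $\R^n\setminus\partial E$.

With the unitary Fourier transform,
\begin{equation}\label{eq:fourier}
[u]_\alpha^2:=\frac12\iint|u(x)-u(y)|^2K_\alpha(x-y)\,dx\,dy=k_\alpha\int|\xi|^\alpha|\hat u(\xi)|^2\,d\xi,
\end{equation}
and $P_\alpha(E)=[\chi_E]_\alpha^2$. The constant $k_\alpha$ and the perimeter of the ball are (see \cite{FS} and \cite[Proposition 1.1]{Gar})
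\[
k_\alpha=\frac{2^{1-\alpha}\pi^{\frac n2}\,\Gamma(1-\frac\alpha2)}{\alpha\,\Gamma(\frac{n+\alpha}2)},\qquad
P_\alpha(B)=\frac{2^{1-\alpha}\pi^{\frac{n-1}2}\,n\omega_n\,\Gamma(\frac{1-\alpha}2)}{\alpha(n-\alpha)\,\Gamma(\frac{n-\alpha}2)}.
\]
Recall that $n\omega_n=2\pi^{n/2}/\Gamma(\frac n2)$ and that $\Gamma(x+a)/\Gamma(x)\sim x^a$ as $x\to\infty$. For $\alpha\in\{s,t\}$ we thus have
\begin{equation}\label{eq:orders}
c\le\frac{k_\alpha}{n^{1-\alpha/2}\,\omega_n}\le C,\qquad c\le\frac{P_\alpha(B)}{n^{1+\alpha/2}\,\omega_n^2}\le C,
\end{equation}
and
\begin{equation}\label{eq:gamma}
\frac{\alpha\,k_\alpha}{P_\alpha(B)}=(1+o(1))\,\frac{\sqrt\pi}{\omega_n}\,\gamma(\alpha)\Bigl(\frac2n\Bigr)^{\alpha}.
\end{equation}

For a ball $D$, let $P_\alpha(E;D)$ be the integral of $K_\alpha(x-y)$ over the pairs $(x,y)\in E\times E^c$ with at least one point in $D$. Separating the pairs at distance at most $\ell$ from the others, we find for every $\ell>0$
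\begin{align}
P_s(E)&\le\ell^{t-s}P_t(E)+\tfrac1s\,n\omega_n\,\ell^{-s}|E|,\label{eq:interp}\\
P_s(E;D)&\le\ell^{t-s}P_t(E;D)+\tfrac1s\,n\omega_n\,\ell^{-s}|D|.\label{eq:interploc}
\end{align}

We now set
\[
b:=\frac{t-s}n,\qquad\Lambda:=\frac{P_t(B)}{P_s(B)},\qquad\Q(E):=\frac{P_t(E)}{P_s(E)}\,|E|^b.
\]
By \eqref{eq:orders}, $\Lambda\le Cn^{(t-s)/2}$. The functional $\Q$ is scale invariant, and Theorem~\ref{thm:ratio} states that balls are its only minimizers. Every minimizer has a dilate satisfying
\[
P_t(E)=\Lambda P_s(E),
\]
which we call a \emph{normalized minimizer}. The existence proof below is the usual missing mass argument (compare \cite{FL}).

\begin{lemma}\label{lem:exist}
The functional $\Q$ attains its minimum among admissible sets. Every normalized minimizer $E$ has the following properties:
\begin{enumerate}[label=$(\roman*)$]
\item $|E|\le\omega_n$;
\item $\Lambda P_s(F)\le(|F|/|E|)^b\,P_t(F)$ for every set $F$ of finite measure;
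\item $P_\alpha(E)\le Cn^{1+\alpha/2}\omega_n|E|$ for $\alpha\in\{s,t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the existence part, constants may depend on $n$. Let $m:=\inf\Q$ and let $E_k$ be a minimizing sequence with $|E_k|=1$. Since $P_t(E_k)\le CP_s(E_k)$, inequality \eqref{eq:interp} with $\ell$ small shows that both perimeters are bounded. On each cube $Q$ of the unit lattice, the embedding of $W^{t,1}(Q)$ into $L^{n/(n-t)}(Q)$ gives
\[
|E_k\cap Q|\le C|E_k\cap Q|^{t/n}\Bigl(|E_k\cap Q|+\iint_{Q\times Q}|\chi_{E_k}(x)-\chi_{E_k}(y)|K_t(x-y)\,dx\,dy\Bigr).
\]
Summing over $Q$, we get $\sup_Q|E_k\cap Q|\ge c$. The embedding of $W^{t,1}(Q)$ into $L^1(Q)$ is compact (see \cite[Theorems 6.7 and 7.1]{DPV} for both embeddings). After translating and passing to a subsequence, we may thus assume that $\chi_{E_k}\to\chi_E$ a.e., where $E$ is admissible and $|E|\le1$.

Apply the Brezis--Lieb lemma \cite{BL} to $\chi_{E_k}(x)-\chi_{E_k}(y)$ in $L^1(K_\alpha(x-y)\,dx\,dy)$, and split $\chi_{E_k}-\chi_E$ into its positive and negative parts. For $\alpha\in\{s,t\}$ this gives
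\[
P_\alpha(E_k)-P_\alpha(E)-P_\alpha(E_k\setminus E)-P_\alpha(E\setminus E_k)\to0.
\]
The functional $P_t-mP_s$ is nonnegative on sets of measure at most $1$ and tends to $0$ along $E_k$. Hence $P_t(E)\le mP_s(E)$, and $\Q(E)\le m$.

Let now $E$ be a normalized minimizer, so that $\Q(E)=\Lambda|E|^b$. Then $(i)$ and $(ii)$ are the inequalities $\Q(E)\le\Q(B)$ and $\Q(E)\le\Q(F)$. For $(iii)$, use \eqref{eq:interp} with $\Lambda\ell^{t-s}=\frac12$. Since $\ell\ge cn^{-1/2}$, we obtain $P_s(E)\le\frac12P_s(E)+Cn^{1+s/2}\omega_n|E|$. The bound on $P_t(E)=\Lambda P_s(E)$ follows.
\end{proof}

\section{Variations of the fractional perimeter along vector fields}\label{sec:var}

The formulas of this section require no regularity of $E$. Let $X$ be a smooth compactly supported vector field with flow $\Phi_\eps$. By a change of variables,
\begin{equation}\label{eq:change}
[u\circ\Phi_\eps^{-1}]_\alpha^2=\frac12\iint|u(x)-u(y)|^2K_\alpha\bigl(\Phi_\eps(x)-\Phi_\eps(y)\bigr)\det D\Phi_\eps(x)\det D\Phi_\eps(y)\,dx\,dy.
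\end{equation}
For $\eps$ near $0$, each $\eps$-derivative of the kernel is bounded by a multiple of $K_\alpha(x-y)$. Therefore, if $P_\alpha(E)<\infty$, the function $\eps\mapsto P_\alpha(\Phi_\eps(E))$ is smooth. We denote its first two derivatives at $0$ by $\delta P_\alpha(E)[X]$ and $\delta^2P_\alpha(E)[X]$, and we use the same notation for the volume $V(E):=|E|$. When $E$ is bounded, these quantities depend only on the values of $X$ near $\overline E$, and so they are defined for every smooth field.

\subsection*{First variation}
Differentiating \eqref{eq:change}, we find that $\delta P_\alpha(E)[X]$ equals
\[
\int_E\int_{E^c}K_\alpha(x-y)\Bigl(\dive X(x)+\dive X(y)-(n+\alpha)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\Bigr)dx\,dy.
\]
This expression is linear in $X$. If $X$ vanishes outside a ball $D$, it gives
\begin{equation}\label{eq:firstbound}
|\delta P_\alpha(E)[X]|\le(3n+1)\Lip(X)\,P_\alpha(E;D).
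\end{equation}
A normalized minimizer is a critical point of $\log\Q$, and so it satisfies
\begin{equation}\label{eq:EL}
\delta P_t(E)[X]=\Lambda\,\delta P_s(E)[X]-b\,\frac{P_t(E)}{|E|}\int_E\dive X\,dx.
\end{equation}

\subsection*{Second variation along conformal fields}
For $j=1,\dots,n$, let
\[
X_j(x):=|x|^2e_j-x_jx.
\]
These fields are tangent to the spheres centered at the origin. Let $\nabla_S$ and $\Delta_S$ be the gradient and the Laplacian in the angular variable $x/|x|\in\partial B$, and let $L_{ij}:=x_i\partial_j-x_j\partial_i$. Recall that $|\nabla_Sv|^2=\sum_{i<j}|L_{ij}v|^2$, and that $L_{ij}$ and $\Delta_S$ commute with the Fourier transform. For a bounded set $E$ we define
\[
T_\alpha(E):=\int|\xi|^{\alpha-2}\,|\nabla_S\hat\chi_E|^2\,d\xi=\sum_{i<j}\int|\xi|^{\alpha-2}\,\bigl|\widehat{L_{ij}\chi_E}\bigr|^2\,d\xi.
\]
This quantity vanishes if and only if $E$ is radial.

\begin{proposition}\label{prop:trace}
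Let $E$ be bounded with $P_\alpha(E)<\infty$. Then $T_\alpha(E)<\infty$ and
\[
\sum_{j=1}^n\delta^2P_\alpha(E)[X_j]=-\alpha(n-2-\alpha)\,k_\alpha\,T_\alpha(E),\qquad\sum_{j=1}^n\delta^2V(E)[X_j]=0.
\]
\end{proposition}

\begin{proof}
We have $\delta^2V(E)[X]=\int_E\dive(X\dive X)\,dx$. Since $\dive X_j=-(n-1)x_j$ and $\sum_jx_jX_j=0$, the second identity follows.

\emph{Step 1.} Let $u\in C_c^\infty(\R^n)$ and $v:=\hat u$. We regard $X_j$ as a differential operator and denote its flow by $\Phi^j_\eps$. Then
\[
u\circ(\Phi^j_\eps)^{-1}=u-\eps X_ju+\tfrac{\eps^2}2X_j^2u+O(\eps^3)
\]
in $C^1$, with supports in a fixed ball. By \eqref{eq:fourier},
\begin{equation}\label{eq:step1}
\sum_j\frac{d^2}{d\eps^2}\Big|_{\eps=0}[u\circ(\Phi^j_\eps)^{-1}]_\alpha^2=2k_\alpha\int|\xi|^\alpha\sum_j\Bigl(\bigl|\widehat{X_ju}\bigr|^2+\operatorname{Re}\bigl(\bar v\,\widehat{X_j^2u}\bigr)\Bigr)d\xi.
\end{equation}
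Now $X_ju$ is the $j$-th component of $|x|\nabla_Su$. Hence $\sum_jX_j^2u=|x|^2\Delta_Su$, whose Fourier transform is $-\Delta\Delta_Sv$. Moreover,
\[
\widehat{X_ju}=i\bigl((n-1+\xi\cdot\nabla)\partial_jv-\xi_j\Delta v\bigr).
\]
Write $\xi=\rho\sigma$ with $|\sigma|=1$, and set $w:=\nabla_Sv$. Using
\[
\nabla v=v_\rho\,\sigma+\rho^{-1}w,\qquad\Delta v=v_{\rho\rho}+\tfrac{n-1}\rho v_\rho+\rho^{-2}\Delta_Sv,
\]
we obtain
\[
(n-1+\xi\cdot\nabla)\nabla v-\xi\,\Delta v=-\rho^{-1}(\Delta_Sv)\,\sigma+\Bigl(w_\rho+\frac{n-2}\rho\,w\Bigr).
\]
The two terms on the right are orthogonal. Integration by parts on the sphere gives
\[
-\int_{\partial B}\bar v\,\Delta\Delta_Sv\,d\sigma=\int_{\partial B}\Bigl(\bar w\cdot\Bigl(w_{\rho\rho}+\frac{n-1}\rho\,w_\rho\Bigr)-\rho^{-2}|\Delta_Sv|^2\Bigr)d\sigma.
\]
The terms containing $|\Delta_Sv|^2$ therefore cancel in \eqref{eq:step1}. With $N(\rho):=\int_{\partial B}|w|^2\,d\sigma$, the right-hand side of \eqref{eq:step1} becomes
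\[
k_\alpha\int_0^\infty\Bigl(N''+\frac{3n-5}\rho\,N'+\frac{2(n-2)^2}{\rho^2}\,N\Bigr)\rho^{n-1+\alpha}\,d\rho.
\]
We integrate by parts. There are no boundary terms, since $v$ is a Schwartz function. The result is $k_\alpha\int|\xi|^{\alpha-2}|\nabla_Sv|^2\,d\xi$ multiplied by
\[
(n-1+\alpha)(n-2+\alpha)-(3n-5)(n-2+\alpha)+2(n-2)^2=-\alpha(n-2-\alpha).
\]

\emph{Step 2.} Apply Step 1 to the convolutions $u_k$ of $\chi_E$ with a sequence of radial mollifiers. These functions are supported in a fixed ball, outside which we may cut off the fields $X_j$. By \eqref{eq:change}, the left-hand side of \eqref{eq:step1} is continuous with respect to $[\,\cdot\,]_\alpha$, and so it converges to $\sum_j\delta^2P_\alpha(E)[X_j]$. On the other hand, $\nabla_S\hat u_k=m_k\nabla_S\hat\chi_E$, where $|m_k|\le1$ and $m_k\to1$ pointwise. Fatou's lemma gives $T_\alpha(E)<\infty$, and dominated convergence concludes the proof.
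\end{proof}

The next lemma selects the origin. It plays the role that the barycenter condition has in \cite{ACMM}.

\begin{lemma}\label{lem:center}
Every bounded admissible set has a translate $E$ such that $\delta P_s(E)[X_j]=0$ for $j=1,\dots,n$.
\end{lemma}

\begin{proof}
For $z\in\R^n$ we have $X_j(x-z)=X_j(x)+M_{j,z}\,x+X_j(z)$, where
\[
M_{j,z}\,x:=-2(z\cdot x)e_j+x_jz+z_jx.
\]
Constant fields do not contribute to $\delta P_s$. For a matrix $M$, formula \eqref{eq:fourier} gives
\[
P_s(e^{\eps M}E)=k_s\,e^{\eps\tr M}\int|e^{-\eps M^T}\xi|^s\,|\hat\chi_E|^2\,d\xi.
\]
Since $\tr M_{j,z}=(n-1)z_j$ and $\xi\cdot M_{j,z}\,\xi=z_j|\xi|^2-(z\cdot\xi)\xi_j$, it follows that
\[
\delta P_s(E)[X_j(\cdot-z)]=\delta P_s(E)[X_j]+k_s\int|\xi|^s\Bigl((n-1-s)z_j+s\,\frac{(z\cdot\xi)\xi_j}{|\xi|^2}\Bigr)|\hat\chi_E|^2\,d\xi.
\]
The right-hand sides are the components of an affine map of $z$ whose linear part is positive definite. This map has a zero $z$, and $E-z$ is the required translate.
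\end{proof}

\section{Neighborhoods of the boundary of a minimizer}\label{sec:thick}

In this section $E$ is a normalized minimizer. We set
\[
N_\eps:=\{x\in\R^n:\dist(x,\partial E)\le\eps\},\qquad r_n:=n^{-\frac7{t-s}},\qquad\eps_n:=\frac{r_n}n,
\]
and we take $n$ large, so that $\Lambda r_n^{t-s}\le\frac12$. Our goal is the following estimate.

\begin{proposition}\label{prop:thick}
For $n$ large, $E$ is bounded, $|\partial E|=0$, and $|N_{\eps_n}|\le|E|$.
\end{proposition}

We use the extension of Caffarelli and Silvestre \cite{CS}. Write $Z=(x,y)\in\R^n\times(0,\infty)$, and let $\mathcal D(W):=\int y^{1-t}|\nabla W|^2\,dZ$. For $u\in H^{t/2}(\R^n)$, the minimum of $\mathcal D$ among functions with trace $u$ is $d_t\int|\xi|^t|\hat u|^2\,d\xi$, where $d_t>0$ depends only on $t$. Let $U$ be the minimizer with trace $\chi_E$, and let $\mu$ be the measure $y^{1-t}|\nabla U|^2\,dZ$. By \eqref{eq:orders} and Lemma~\ref{lem:exist}$(iii)$, the total mass of $\mu$ is
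\begin{equation}\label{eq:mass}
\mathcal D(U)=\frac{d_t}{k_t}\,P_t(E)\le Cn|E|.
\end{equation}
Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,1-\frac1n]$, $\zeta=0$ on $[1,\infty)$, and $|\zeta'|\le2n$. For $x\in\R^n$ and $r>0$, define
\[
\Theta(x,r):=r^{t-n}\int\zeta\Bigl(\frac{|Z-(x,0)|}r\Bigr)\,d\mu(Z).
\]
The proof of Proposition~\ref{prop:thick} rests on three lemmas. The first one bounds the local $s$-perimeter.

\begin{lemma}\label{lem:upper}
If $D$ is a ball of radius $r\le r_n$, then $P_s(E;D)\le Cn^{3/2}\omega_n^2\,r^{n-s}$.
\end{lemma}

\begin{proof}
Let $F:=E\setminus D$. By Lemma~\ref{lem:exist}$(ii)$ we have $P_t(F)\ge\Lambda P_s(F)$, that is,
\[
P_t(E)-P_t(F)\le\Lambda\bigl(P_s(E)-P_s(F)\bigr).
\]
Pairs with both points outside $D$ cancel in these differences, and $P_t(F;D)\le P_t(D)$. Hence $P_t(E;D)\le P_t(D)+\Lambda P_s(E;D)$. Inserting this in \eqref{eq:interploc} with $\ell=r$, we get
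\[
P_s(E;D)\le\tfrac12P_s(E;D)+r^{n-s}\bigl(P_t(B)+\tfrac1s\,n\omega_n^2\bigr),
\]
and we conclude by \eqref{eq:orders}.
\end{proof}

The second lemma is the monotonicity formula of \cite{CRS}, with an error term.

\begin{lemma}\label{lem:mono}
For $x\in\R^n$ and $0<\rho\le r\le r_n$, we have $\Theta(x,r)\ge\Theta(x,\rho)-Cn^{-3}\omega_n$.
\end{lemma}

\begin{proof}
Assume that $x=0$ and let $f(\tau):=\zeta(\tau/r)$. The flow $\Phi_\eps$ of the field $f(|Z|)Z$ preserves the half-space and its boundary. Let $X$ be the restriction of this field to $\R^n$. It vanishes outside $B_r$, and $\Lip(X)\le3n$. By \eqref{eq:EL}, \eqref{eq:firstbound}, Lemma~\ref{lem:upper} and Lemma~\ref{lem:exist}$(iii)$,
\[
|\delta P_t(E)[X]|\le C\Lambda\,n^2\,n^{3/2}\omega_n^2\,r^{n-s}+Cb\,n^{3/2}\,n^2\omega_n^2\,r^n\le Cn^4\omega_n^2\,r^{n-s}.
\]
We have $\mathcal D(U\circ\Phi_\eps^{-1})\ge\frac{d_t}{k_t}P_t(\Phi_\eps(E))$, with equality at $\eps=0$. The two sides therefore have the same derivative at $0$. Computing the first derivative by a change of variables, we obtain
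\[
\int\Bigl((n-t)f+|Z|f'\Bigr)d\mu-2\int y^{1-t}\,\frac{f'}{|Z|}\,(Z\cdot\nabla U)^2\,dZ=\frac{d_t}{k_t}\,\delta P_t(E)[X],
\]
where $f$ and $f'$ are evaluated at $|Z|$. The first integral equals $-r^{n-t+1}\partial_r\Theta(0,r)$. Since $f'\le0$ and $d_t/k_t\le C/\omega_n$, it follows that
\[
\partial_r\Theta(0,r)\ge-Cn^4\omega_n\,r^{t-s-1}\qquad\text{for all }r\le r_n.
\]
We integrate this inequality and use $r_n^{t-s}=n^{-7}$.
\end{proof}

The third lemma provides a starting point for the monotonicity formula.

\begin{lemma}\label{lem:start}
If $|E\cap B_\rho(x)|=\frac12|B_\rho|$, then $\Theta\bigl(x,\frac{n+1}{n-1}\rho\bigr)\ge cn^{-2}\omega_n$.
\end{lemma}

\begin{proof}
Let $D:=B_\rho(x)$, $h:=\rho/n$, and $m:=\mu(D\times(0,h))$. For $0<y<h$, the Cauchy--Schwarz inequality in the vertical variable gives
\[
\int_D|U(\cdot,y)-\chi_E|^2\le\frac{h^t}t\,m.
\]
Let $a(y)$ be the average of $U(\cdot,y)$ on $D$. The Poincar\'e inequality on $D$ holds with constant $\rho^2$ in every dimension \cite{PW,Beb}. Hence
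\[
\frac{|D|}4\le\int_D|\chi_E-a(y)|^2\le\frac{2h^t}t\,m+2\rho^2\int_D|\nabla U(\cdot,y)|^2.
\]
Averaging over $y\in(0,h)$ with weight $y^{1-t}$, we get
\[
\frac{\omega_n\rho^n}4\le\Bigl(\frac{2h^t}t+4\rho^2h^{t-2}\Bigr)m\le Cn^2\rho^t\,m.
\]
The cutoff in the definition of $\Theta(x,\frac{n+1}{n-1}\rho)$ equals $1$ on $D\times(0,h)$, and $(\frac{n+1}{n-1})^n\le9$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
Let $x\in\partial E$ and $r\le r_n$. Every ball centered at $x$ contains a density point of $E$ and a density point of $E^c$. For all small $\rho$, by continuity, the segment joining these two points contains a point $x'$ with $|E\cap B_\rho(x')|=\frac12|B_\rho|$. For $n$ large, Lemmas~\ref{lem:mono} and~\ref{lem:start} give $\Theta(x',r)\ge cn^{-2}\omega_n$. Letting $x'\to x$, we obtain
\begin{equation}\label{eq:density}
\mu\bigl(\{|Z-(x,0)|<r\}\bigr)\ge cn^{-2}\omega_n\,r^{n-t}\qquad\text{for all }x\in\partial E\text{ and }r\le r_n.
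\end{equation}
Since $\mu$ is finite, $\partial E$ is bounded. Since $|E|<\infty$, the set $E$ is then bounded as well.

If $z\in N_{r/n}$, the half-ball with center $(z,0)$ and radius $(1+\frac1n)r$ contains one of the half-balls in \eqref{eq:density}. Integrating in $z$ and using Fubini's theorem, we find
\[
cn^{-2}\omega_n\,r^{n-t}\,|N_{r/n}|\le\omega_n\bigl(1+\tfrac1n\bigr)^nr^n\,\mathcal D(U).
\]
By \eqref{eq:mass}, this means that $|N_{r/n}|\le Cn^3r^t|E|$. Letting $r\to0$ gives $|\partial E|=0$. Choosing $r=r_n$, so that $r^t\le n^{-7}$, gives $|N_{\eps_n}|\le|E|$ for $n$ large.
\end{proof}

\section{Radial symmetry of minimizers}\label{sec:sym}

We now combine Propositions~\ref{prop:trace} and~\ref{prop:thick}.

\begin{proposition}\label{prop:radial}
If $\gamma(s)<\gamma(t)$ and $n$ is large, every normalized minimizer is radial about some point.
\end{proposition}

We need the following uncertainty principle, in which the size $2/n$ of the constant is essential.

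\begin{lemma}\label{lem:uncert}
Let $g\in L^2(\R^n)$ vanish outside a set of measure at most $\omega_n$, and let $k$ be an integer with $1\le k<n/2$. Then
\[
\int|\xi|^{-2k}|\hat g|^2\,d\xi\le\Bigl(\frac2{n-2k}\Bigr)^{2k}\int|g|^2\,dx.
\]
\end{lemma}

\begin{proof}
The left-hand side is a positive multiple of $\iint g(x)\overline{g(y)}\,|x-y|^{2k-n}\,dx\,dy$. By the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, we may replace $g$ by the symmetric decreasing rearrangement of $|g|$. So we may assume that $g$ vanishes outside $B$. The fractional Hardy inequality of Herbst \cite{Her}, with the roles of $x$ and $\xi$ exchanged, states that
\[
\bigl\||\xi|^{-k}\hat g\bigr\|_{L^2}\le2^{-k}\,\frac{\Gamma(\frac{n-2k}4)}{\Gamma(\frac{n+2k}4)}\,\bigl\||x|^kg\bigr\|_{L^2}.
\]
It remains to use $\Gamma(a+k)\ge a^k\,\Gamma(a)$ with $a=\frac{n-2k}4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
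Let $E$ be a normalized minimizer. It is bounded by Proposition~\ref{prop:thick}, and we translate it as in Lemma~\ref{lem:center}. We omit $E$ from the notation for the variations and for $T_\alpha$.

\emph{Step 1. An upper bound for $T_t$.} The second derivative of $\log\Q$ along the flow of $X_j$ is nonnegative. Since $\delta P_s[X_j]=0$, this reads
\[
\frac{\delta^2P_t[X_j]}{P_t(E)}-\frac{\delta^2P_s[X_j]}{P_s(E)}+b\,\frac{\delta^2V[X_j]}{|E|}\ge\Bigl(\frac{\delta P_t[X_j]}{P_t(E)}\Bigr)^2+b\Bigl(\frac{\delta V[X_j]}{|E|}\Bigr)^2\ge0.
\]
We sum over $j$, and use Proposition~\ref{prop:trace} and the normalization of $E$, to obtain
\[
(n-2-t)\,\frac{t\,k_t}{P_t(B)}\,T_t\le(n-2-s)\,\frac{s\,k_s}{P_s(B)}\,T_s.
\]
By \eqref{eq:gamma}, with $\theta_0^{\,t-s}=\gamma(s)/\gamma(t)<1$, this becomes
\begin{equation}\label{eq:upperT}
T_t\le(1+o(1))\Bigl(\frac{\theta_0n}2\Bigr)^{t-s}T_s.
\end{equation}

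\emph{Step 2. An upper bound for $T_s$.} Let $\theta:=\frac12(1+\theta_0)$, $\rho:=\theta n/2$, and $\eps:=\eps_n$. Fix $i<j$. The distribution $\phi:=L_{ij}\chi_E$ is supported in $\partial E$. Hence $g:=\phi*\chi_{B_\eps}/|B_\eps|$ is supported in $N_\eps$, and $|N_\eps|\le\omega_n$ by Proposition~\ref{prop:thick} and Lemma~\ref{lem:exist}$(i)$.

We have $\hat g=m\hat\phi$, where $m(\xi)$ is the average of $\cos(x\cdot\xi)$ over $x\in B_\eps$. Clearly $|m|\le1$, and the divergence theorem gives $|m(\xi)|\le n/(\eps|\xi|)$. Thus $m^2\le(n/(\eps|\xi|))^{2-t}$, so that $g\in L^2$ and
\[
\int|g|^2\,dx\le\Bigl(\frac n\eps\Bigr)^{2-t}\int|\xi|^{t-2}|\hat\phi|^2\,d\xi.
\]
Moreover $m\ge\cos1\ge\frac12$ on $\{|\xi|\le\rho\}$, because $\eps\rho\le1$. Lemma~\ref{lem:uncert} with $k:=\lfloor\sqrt n\rfloor$ now gives
\begin{align*}
\int_{|\xi|\le\rho}|\xi|^{s-2}|\hat\phi|^2\,d\xi&\le4\rho^{s-2+2k}\int|\xi|^{-2k}|\hat g|^2\,d\xi\\
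&\le4\rho^{s-2}\Bigl(\frac{\theta n}{n-2k}\Bigr)^{2k}\Bigl(\frac n\eps\Bigr)^{2-t}\int|\xi|^{t-2}|\hat\phi|^2\,d\xi.
\end{align*}
For $n$ large, $(\frac{\theta n}{n-2k})^{2k}\le C\theta^{2\sqrt n}$, while $n/\eps$ is a fixed power of $n$. The factor in front of the last integral is therefore $o(1)\rho^{s-t}$. For $|\xi|>\rho$ we simply use $|\xi|^{s-2}\le\rho^{s-t}|\xi|^{t-2}$. Summing over $i<j$, we conclude that
\begin{equation}\label{eq:lowerT}
T_s\le(1+o(1))\Bigl(\frac{\theta n}2\Bigr)^{s-t}T_t.
\end{equation}

\emph{Step 3. Conclusion.} By \eqref{eq:upperT} and \eqref{eq:lowerT}, $T_t\le(1+o(1))(\theta_0/\theta)^{t-s}\,T_t$. Since $\theta_0<\theta$ and $T_t<\infty$, it follows that $T_t=0$ for $n$ large. Hence $E$ is radial.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:ratio}}\label{sec:proofs}

It remains to exclude unions of concentric shells. This step holds for all $0<s<t<1$.

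\begin{proposition}\label{prop:ball}
For $n$ large, every radial normalized minimizer is a ball.
\end{proposition}

\begin{proof}
Let $E$ be such a minimizer. By Proposition~\ref{prop:thick}, $S:=\{|x|:x\in\partial E\}$ is a compact null subset of $[0,\infty)$. Let $M:=\max S>0$, so that $E\subset B_M$. The set $N_{\eps_n}$ contains the shell $\{M\le|x|\le M+\eps_n\}$. Hence $\omega_nM^{n-1}r_n\le|E|\le\omega_n$, and for $n$ large
\begin{equation}\label{eq:M}
M\le2,\qquad|B_M|\le\frac2{r_n}\,|E|.
\end{equation}

Suppose that $E\ne B_M$. Then $S$ meets $(0,M)$ and, since $S$ is closed and null, there are radii $0<R_1<R_2$ in $S$ with $S\cap(R_1,R_2)=\emptyset$. One of the sets $E$ and $E^c$, which we call $G$, does not meet the annulus $\{R_1<|x|<R_2\}$. The two pieces
\[
G_1:=G\cap B_{R_1},\qquad G_2:=G\setminus B_{R_2}
\]
have positive measure, because $R_1,R_2\in S$. For $\alpha>0$ let
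\[
I_\alpha:=\int_{G_1}\int_{G_2}K_\alpha(x-y)\,dy\,dx\in(0,\infty).
\]
For $\alpha\in\{s,t\}$ we then have
\begin{equation}\label{eq:split}
P_\alpha(E)=P_\alpha(G_1)+P_\alpha(G_2)-2I_\alpha.
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{eq:attract}
I_t\ge(1-o(1))\,\Lambda I_s.
\end{equation}
If $G=E$, both pieces have measure at most $|E|$. Then $P_t(G_i)\ge\Lambda P_s(G_i)$ by Lemma~\ref{lem:exist}$(ii)$, and \eqref{eq:split} gives $I_t\ge\Lambda I_s$.

If $G=E^c$, the sets $G_1$ and $G_2^c=E\cup G_1$ have measure at most $w|E|$, where $w:=1+|G_1|/|E|$. We apply Lemma~\ref{lem:exist}$(ii)$ to both and add the two inequalities. By \eqref{eq:split},
\[
\Lambda\bigl(P_s(E)+2I_s\bigr)\le w^b\bigl(P_t(E)+2I_t\bigr),
\]
that is,
\begin{equation}\label{eq:hole}
\Lambda I_s\le w^bI_t+\tfrac12(w^b-1)\,\Lambda P_s(E).
\end{equation}
By \eqref{eq:M} we have $w\le2/r_n$, and so $w^b=1+o(1)$. Next, $G_2\supset B_M^c$, and the integral of $K_s(x-\cdot)$ over the complement of a ball of radius $M$ is smallest when that ball is centered at $x$. Hence
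\[
I_s\ge\tfrac1s\,n\omega_nM^{-s}|G_1|\ge c\,n\omega_n|G_1|.
\]
Together with Lemma~\ref{lem:exist}$(iii)$, this gives
\[
(w^b-1)P_s(E)\le b\,\frac{|G_1|}{|E|}\,P_s(E)\le Cn^{1/2}\omega_n|G_1|\le Cn^{-1/2}I_s.
\]
Thus \eqref{eq:hole} implies \eqref{eq:attract}.

\emph{Step 2.} For small $z\in\R^n$, let $E_z$ be the set obtained from $E$ by replacing $G$ with $(G_1+z)\cup G_2$. Then $|E_z|=|E|$, and
\[
P_\alpha(E_z)=P_\alpha(G_1)+P_\alpha(G_2)-2\int_{G_1}\int_{G_2}K_\alpha(x+z-y)\,dy\,dx
\]
is a smooth function of $z$. By Lemma~\ref{lem:exist}$(ii)$, the function $P_t(E_z)-\Lambda P_s(E_z)$ is nonnegative, and it vanishes at $z=0$. Its Laplacian at $0$ is therefore nonnegative. Since $\Delta K_\alpha=(n+\alpha)(\alpha+2)K_{\alpha+2}$, this means that
\[
(n+t)(t+2)\,I_{t+2}\le\Lambda\,(n+s)(s+2)\,I_{s+2}.
\]
By H\"older's inequality, $\alpha\mapsto\log I_\alpha$ is convex. Hence
\[
\frac{I_t}{I_s}\le\frac{I_{t+2}}{I_{s+2}}\le\frac{s+2}{t+2}\,\Lambda,
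\]
which contradicts \eqref{eq:attract} for $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
By Lemma~\ref{lem:exist}, $\Q$ has a minimizer. For $n$ large, every minimizer is a ball, by Propositions~\ref{prop:radial} and~\ref{prop:ball}. Hence $\Q(E)\ge\Q(B_E)$ for every admissible $E$, with equality only for balls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:quant}]
By scale invariance we may assume that $|E|=|B|$. Let $p_\alpha:=P_\alpha(E)/P_\alpha(B)$ and $\kappa:=\frac1{n-t}-\frac1{n-s}>0$. Theorem~\ref{thm:ratio} states that $p_s\le p_t$. By \eqref{eq:quantiso},
\[
\frac{\F(E)}{\F(B)}=\frac{p_t^{\frac1{n-t}}}{p_s^{\frac1{n-s}}}\ge p_t^{\kappa}\ge\bigl(1+c_{n,t}A(E)^2\bigr)^\kappa.
\]
Since $A(E)\le2$, the right-hand side is at least $1+cA(E)^2$ for some $c=c(n,s,t)>0$. Finally, $A(E)=0$ only if $E$ is a ball.
\end{proof}

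\begin{proof}[Proof of Corollary~\ref{cor:sob}]
We argue as in the case $t=1$ (see \cite{FLZ}). Let $E_\tau:=\{u>\tau\}$ for $\tau>0$ and $E_\tau:=\{u\le\tau\}$ for $\tau<0$. These sets have finite measure, and
\[
|u(x)-u(y)|=\int_\R|\chi_{E_\tau}(x)-\chi_{E_\tau}(y)|\,d\tau.
\]
By Minkowski's integral inequality and Theorem~\ref{thm:main}, the left-hand side in Corollary~\ref{cor:sob} is at most
\[
\int_\R\bigl(2P_s(E_\tau)\bigr)^{1/q}\,d\tau\le\frac{(2P_s(B))^{1/q}}{2P_t(B)}\int_\R2P_t(E_\tau)\,d\tau.
\]
The last integral equals $\iint|u(x)-u(y)|K_t(x-y)\,dx\,dy$. If $u$ is the characteristic function of a ball, both inequalities are equalities.
\end{proof}

\end{document}
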